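\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sm}{\setminus}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title[Tree structure and infinite connectivity]{Tree structure and infinite connectivity in graph-like spaces and tame matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trees of tangles and flowers describe an infinite matroid or a graph-like space by its separations of finite order.
In this paper we determine when such separations reduce a tame matroid to a tree of finitary and cofinitary parts.
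This happens if and only if the matroid satisfies Tutte's linking theorem.
The only obstruction is a minor that has an infinite circuit, an infinite cocircuit and no separation of finite order with two infinite sides.
We then show that the obstruction occurs: there is a graph-like space in the plane which induces an infinitely connected matroid.
This disproves the conjecture of Bruhn and Wollan that the linking theorem holds for all infinite matroids.
\end{abstract}
\maketitle

\section{Introduction}

A standard way to understand a graph or a matroid is to cut it along separations of low order and to arrange the pieces in a tree.
Tangles say where the highly connected pieces are, and flowers record the separations that cross and therefore do not fit into the tree \cite{CW}.
Elm and Heine \cite{EH} began to carry this theory over to graph-like spaces, and Elm \cite{Elm} did so for infinite matroids.
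All separations in that work have finite order.
This raises the question of how much of an infinite matroid, or of a graph-like space, can be seen by separations of finite order at all.

A natural setting for this question is the class of \emph{tame} matroids, those in which every circuit meets every cocircuit in a finite set.
Every matroid induced by a graph-like space is tame \cite{BCC}.
The best understood tame matroids are the finitary ones, whose circuits are finite, and their duals, the cofinitary ones.
Many others are obtained by gluing matroids along a tree and choosing which ends of the tree circuits may use \cite{BCdet,BCtrees}.
One would like to reverse this construction, and there are results of this kind in two special situations.
The tame matroids between the finite and the topological cycle matroid of a locally finite graph are described by sets of ends \cite{BCubi}.
Also, a tame matroid can be recovered from its decomposition along $2$-separations \cite{ADP} together with a set of ends \cite{BCubi,BCP}, though this says nothing about its $3$-connected parts.

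The order of a separation of an infinite matroid was defined by Bruhn and Wollan \cite{BW}, who left two problems open.
The first concerns Tutte's linking theorem \cite{Tutte}, the matroid version of Menger's theorem.
They proved it for finitary and for cofinitary matroids and conjectured that it holds for all matroids.
The second is to find an infinite matroid that is infinitely connected.
Bowler and Geschke \cite{BG} obtained such matroids, which are uniform and self-dual, from a fragment of Martin's axiom; see \cite{OAI} for a recent related construction in ZFC.
But in a self-dual uniform matroid on an infinite set every circuit is an infinite cocircuit, so these matroids are not tame.
To our knowledge no tame example was known under any set-theoretic assumption.

In this paper we show that the two problems and the question of tree structure are closely tied together, and we settle all three for tame matroids.
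Call a matroid \emph{tree-like} if it has a tree decomposition of finite adhesion in which every node and every end is finitary or cofinitary (Definition~\ref{def:treelike}).
Such a matroid is determined by finite base exchanges together with the set of nodes and ends at which its circuits accumulate (Theorem~\ref{reconstruct}).
We prove that a tame matroid, of any cardinality, is tree-like if and only if it satisfies the linking theorem.
Moreover, it fails to be tree-like if and only if it has a minor which is neither finitary nor cofinitary and has no separation of finite order with two infinite sides (Theorem~\ref{main}).
Finally we construct, in ZFC, a graph-like space in the plane which induces an infinitely connected matroid (Theorem~\ref{example}).
This matroid is not tree-like, so the conjecture of Bruhn and Wollan is false even for graphic matroids (Corollary~\ref{linkingfalse}).

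\section{Tools and terminology}

\subsection{Matroids and connectivity}

Matroids are understood in the sense of \cite{axioms}, and $M$ always denotes a matroid on a ground set $E$.
Ranks take values in $\mathbb N\cup\{\infty\}$.
We use the following standard facts without comment.
A circuit never meets a cocircuit in exactly one element.
Every circuit or cocircuit of a minor is the trace of a circuit or cocircuit of $M$, respectively.
For $e\notin P\subseteq E$ there is either a circuit $C$ with $e\in C\subseteq P+e$ or a cocircuit that contains $e$ and avoids $P$.

Let $B$ be a base.
We write $C_B(e)$ for the fundamental circuit of $e\notin B$ and $D_B(x)$ for the fundamental cocircuit of $x\in B$.
Then $x\in C_B(e)$ if and only if $e\in D_B(x)$, and in this case $x$ and $e$ are adjacent in the \emph{fundamental graph} $\Gamma_B$ on $E$.
If $x\in B$ lies in a circuit $C$, then $D_B(x)$ meets $C$ a second time.
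So every circuit $C$ and, dually, every cocircuit $D$ satisfy
\begin{equation}\label{cover}
C\subseteq\bigcup_{e\in C\sm B}C_B(e)\qquad\text{and}\qquad D\subseteq\bigcup_{x\in D\cap B}D_B(x).
\end{equation}
For $S\subseteq E$ let $M_B[S]$ be the minor on $S$ obtained by contracting $B\sm S$ and deleting the other elements outside $S$.
It has $B\cap S$ as a base, and its fundamental graph is $\Gamma_B[S]$.

The \emph{order} $\lambda(U)$ of $U\subseteq E$ is the number of elements that have to be removed from the union of a base of $M|U$ and a base of $M\sm U$ to obtain a base of $M$.
By \cite{BW} this element of $\mathbb N\cup\{\infty\}$ does not depend on any of the choices, is the same in $M^*$, and does not increase when passing to a minor.
We compute it from a fixed base, using the linking function known from finite matroids \cite{Schrijver}.
For $J\subseteq B$ and $I\subseteq E\sm B$ let $\rho_B(J,I)$ be the rank of $I$ in $M/(B\sm J)$.
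Equivalently, $\rho_B(J,I)$ is the supremum of all $k\in\mathbb N$ such that a base arises from $B$ by exchanging $k$ elements of $J$ for $k$ elements of $I$.
This second description is self-dual.
For disjoint $U,W\subseteq E$ let
\[
\lambda_B(U,W)=\rho_B(U\cap B,W\sm B)+\rho_B(W\cap B,U\sm B).
\]

\begin{lem}\label{basic}
The function $\lambda_B$ has the following properties.
\begin{enumerate}
\item[(a)] $\lambda_B(U,W)$ is the order of $U$ in $M_B[U\cup W]$.
\item[(b)] $\lambda_B(U,W)$ is the supremum of $\lambda_B(U',W')$ over all finite $U'\subseteq U$ and $W'\subseteq W$.
\item[(c)] $\lambda_B(U,W)+\lambda_B(U',W')\geq\lambda_B(U\cap U',W\cup W')+\lambda_B(U\cup U',W\cap W')$.
\item[(d)] If $Z'\subseteq Z$ and $\lambda_B(Z',W)=\lambda_B(Z,W)<\infty$, then every $A\subseteq W$ satisfies $\lambda_B(Z'\cup A,W\sm A)=\lambda_B(Z\cup A,W\sm A)$.
\end{enumerate}
\end{lem}
\begin{proof}
As $\rho_B$ does not change when passing to $M_B[U\cup W]$, we may assume for (a) that $U\cup W=E$.
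Extend $B\cap U$ and $B\cap W$ to bases of $M|U$ and $M|W$.
This adds $\lambda_B(U,W)$ elements in total, and removing them from the union leaves $B$.
Statement (b) follows from the second description of $\rho_B$.
By (b) it suffices to prove (c) for finite matroids.
There $\rho_B(J,I)=r(I\cup(B\sm J))-|B\sm J|$, and (c) follows from the submodularity of the rank function $r$.
For (d) apply (c) to $(Z,W)$ and $(Z'\cup A,W\sm A)$.
\end{proof}

In particular $\rho_B$ and $\lambda_B$ are monotone and subadditive in each argument, and $\lambda$ is submodular.
So the sets of finite order form a Boolean algebra $\F$, which contains all finite sets.
By (b), the union of a directed family of sets of order at most $k$ has order at most $k$.

For disjoint $X,Y\subseteq E$ let $\kappa(X,Y)$ be the least order of a set $U$ with $X\subseteq U\subseteq E\sm Y$.
We say that $X$ and $Y$ \emph{can be linked} if $X$ has order $\kappa(X,Y)$ in some minor on $X\cup Y$.
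For this it suffices to find a minor on a subset of $X\cup Y$ in which the trace of $X$ has order $\kappa(X,Y)$.
The matroid has the \emph{linking property} if any two disjoint sets can be linked.

\begin{thm}[{\cite{Tutte}, \cite[Theorem 2]{BW}}]\label{BW}
All finitary and all cofinitary matroids, in particular all finite ones, have the linking property.
\end{thm}

Given $X$, $Y$ and a base $B$, let $\kappa_B(S)$ be the value of $\kappa(X\cap S,Y\cap S)$ in $M_B[S]$.
Call $S$ \emph{heavy} if $\kappa_B(S)=\infty$, and \emph{light} otherwise.

\begin{lem}\label{heavy}
The value $\kappa_B(S)$ is the supremum of $\kappa_B(F)$ over all finite $F\subseteq S$.
The union of two light members of $\F$ is light.
\end{lem}
\begin{proof}
Clearly $\kappa_B$ is monotone.
Assume that $\kappa_B(F)\leq k$ for all finite $F\subseteq S$.
The sets $U$ with $X\cap S\subseteq U\subseteq S\sm Y$ and $\lambda_B(F\cap U,F\sm U)\leq k$ form a non-empty closed subset of $2^S$, which shrinks as $F$ grows.
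By compactness some $U$ works for all $F$, and then $\lambda_B(U,S\sm U)\leq k$.

If $Z,Z'\in\F$ are light, then combining optimal partitions of $Z$ and of $Z'\sm Z$ gives $\kappa_B(Z\cup Z')\leq\kappa_B(Z)+\kappa_B(Z'\sm Z)+2\lambda(Z)$ by subadditivity.
\end{proof}

\begin{cor}\label{finitelink}
In every matroid, disjoint sets $X$ and $Y$ with $\kappa(X,Y)<\infty$ can be linked.
\end{cor}
\begin{proof}
Apply Theorem~\ref{BW} to $M_B[F]$ for a finite $F$ with $\kappa_B(F)=\kappa(X,Y)$.
\end{proof}

\subsection{Tree decompositions}

A \emph{tree decomposition} of $M$ consists of a tree $T$ and a partition $(E_t)_{t\in V(T)}$ of $E$, whose \emph{parts} $E_t$ may be empty.
The union of the parts in one component of $T-t$ is a \emph{branch at $t$}.
The decomposition has \emph{finite adhesion} if all branches have finite order.

The \emph{points} of $T$ are its nodes and its ends.
A \emph{neighbourhood} of a node $t$ arises from $E$ by removing finitely many branches at $t$ and finitely many elements.
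A \emph{neighbourhood} of an end arises by removing finitely many elements from a branch whose component contains a ray of that end.
A subset of $E$ \emph{accumulates} at a point if it meets all neighbourhoods of that point.

\begin{defn}\label{def:treelike}
A point is \emph{finitary} if no circuit accumulates at it, and \emph{cofinitary} if no cocircuit does.
A matroid is \emph{tree-like} if it has a tree decomposition of finite adhesion in which every point is finitary or cofinitary.
\end{defn}

So a node $t$ is finitary if and only if all minors that retain only finitely many elements of each branch at $t$ are finitary.
These minors play the role of torsos.
The condition on the ends is essential, since every countable matroid has a decomposition of finite adhesion along a ray into single elements.

\begin{lem}\label{compact}
If a neighbourhood $N_p$ is chosen for every point $p$, then finitely many of the $N_p$ cover all but finitely many elements of $E$.
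\end{lem}
\begin{proof}
Root $T$, and let $Z_t$ be the union of the parts at $t$ and its descendants.
Call $t$ bad if no finitely many $N_p$ cover all but finitely many elements of $Z_t$.
Considering $N_t$ shows that every bad node $t$ has a bad child.
So if the root is bad, then there is a ray of bad nodes, belonging to an end $\omega$ say.
But $Z_t\sm N_\omega$ is finite for all sufficiently late nodes $t$ of this ray.
\end{proof}

\begin{defn}
A matroid is \emph{strongly tame} if for every circuit $C$ and every cocircuit $D$ there is $A\in\F$ such that $C\subseteq A$ and $A\cap D$ is finite.
It is \emph{unsplittable} if every set of finite order is finite or has finite complement.
It is \emph{infinitely connected} if $\lambda(A)=\min\{|A|,|E\sm A|\}$ for all $A\subseteq E$, where infinite sizes count as $\infty$.
\end{defn}

Strongly tame matroids are tame, and their duals and minors are strongly tame.
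Taking finite unions and intersections shows that in the definition, $C$ and $D$ may be replaced by sets that are covered by finitely many circuits and by finitely many cocircuits, respectively.

\section{Linking circuits to cocircuits}\label{sec:nolink}

In this section let $M$ be tame, let $C$ be a circuit and let $D$ be a cocircuit.
Let $F_0$ be a finite set that includes $C\cap D$ and meets both $C$ and $D$.
Put $X=C\sm F_0$ and $Y=D\sm F_0$.
Then $X$ is independent, $Y$ is coindependent, and the two are disjoint.
Our goal is to show that $X$ has finite order in every minor on $X\cup Y$.
We first replace the minor by a base.

\begin{lem}\label{normalise}
For every minor $N$ on $X\cup Y$ there is a base $B$ of $M$ with $X\subseteq B\subseteq E\sm Y$ such that $X$ has order at most $\rho_B(X,Y)$ in $N$.
\end{lem}
\begin{proof}
Let $N=M/P\sm Q$.
Choose $P'\subseteq P$ such that $X\cup P'$ is a base of $M|(X\cup P)$, and then $Q'\subseteq Q$ such that $B=X\cup P'\cup Q'$ is a base of $M\sm Y$.
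As $Y$ is coindependent, $B$ is a base of $M$.
Let $P''=P\sm P'$.
Then $N$ is a minor of $M_B[X\cup P''\cup Y\cup Q']$, in which $X\cup P''$ has order $\rho_B(X,Y)+\rho_B(Q',P'')$.
The second summand is $0$ because $X\cup P'$ spans $P''$.
\end{proof}

The next lemma is where tameness is used.

\begin{lem}\label{exchange}
Let $B_0$ be a base and $e\in E$.
There is no infinite sequence of bases $B_n=B_{n-1}-x_n+y_n$, with $x_n\in X\cap B_{n-1}$ and $y_n\in Y\sm B_{n-1}$, such that $e\notin B_{n-1}$ and $x_n\in C_{B_{n-1}}(e)$ for all $n\geq1$.
\end{lem}
\begin{proof}
Assume otherwise, and let $P=(B_0\sm\{x_1,x_2,\dots\})\cup\{y_1,y_2,\dots\}$.
A circuit through $e$ in $P+e$ contains only finitely many $y_n$, as these lie in $D$.
So it is a subset of some $B_{n-1}+e$ and equals $C_{B_{n-1}}(e)$.
This is impossible because $x_n\notin P+e$.
Hence some cocircuit avoids $P$.
It contains only finitely many $x_n$, as these lie in $C$.
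So it avoids the base $B_n$ for large $n$, a contradiction.
\end{proof}

\begin{lem}\label{finiterho}
If $B$ is a base with $X\subseteq B\subseteq E\sm Y$, then $\rho_B(X,Y)$ is finite.
\end{lem}
\begin{proof}
Assume not.
By Zorn's lemma there is a maximal pair of filters $\V$ on $X$ and $\U$ on $Y$ such that $\rho_B(J,I)=\infty$ for all $J\in\V$ and $I\in\U$.
Both are ultrafilters because $\rho_B$ is subadditive in each argument, and neither contains a finite set.
Call a circuit \emph{large} if its trace on $X$ is in $\V$, and a cocircuit \emph{large} if its trace on $Y$ is in $\U$.
Call a base \emph{near} if it differs from $B$ in finitely many elements.
Every near base $B'$ has the following three properties.

(i) \emph{For all $J\in\V$ and $I\in\U$ there are $x\in J\cap B'$ and $y\in I\sm B'$ with $x\in C_{B'}(y)$.}
Otherwise $B'\sm J$ spans $I$, and so $\rho_B(J,I)\leq|B'\sm B|$.

(ii) \emph{Some fundamental circuit of $B'$ is large.}
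This follows from \eqref{cover}, as $C\sm B'$ is finite.

(iii) \emph{The set $I$ of all $y\in Y\sm B'$ for which $C_{B'}(y)$ is not large does not belong to $\U$.}
Assume that it does, and use (ii) to pick $e\notin B'$ with $C_{B'}(e)$ large.
Starting with $B_0=B'$, we construct a sequence as in Lemma~\ref{exchange} such that $C_{B_n}(e)$ is large while no $C_{B_n}(y)$ with $y\in I\sm B_n$ is.
Given $B_{n-1}$, by (i) there are $x_n\in X\cap B_{n-1}\cap C_{B_{n-1}}(e)$ and $y_n\in I\sm B_{n-1}$ such that $x_n$ lies in $O=C_{B_{n-1}}(y_n)$.
Then $B_n=B_{n-1}-x_n+y_n$ is a base with $O=C_{B_n}(x_n)$.
For every $z\notin B_{n-1}+y_n$ the circuits $C_{B_{n-1}}(z)$ and $C_{B_n}(z)$ agree outside $O$, by circuit elimination.
As $O$ is not large, one of them is large if and only if the other is.
So the construction continues forever, contradicting Lemma~\ref{exchange}.

The situation is self-dual.
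So by the dual of (iii), for every near base $B'$ the elements $x\in X\cap B'$ with $D_{B'}(x)$ large form a member of $\V$.

Now pick $e\notin B$ with $C_B(e)$ large.
Starting from $B$, perform exchanges as in Lemma~\ref{exchange} for as long as this is possible with $e$ staying outside the base and its fundamental circuit staying large.
By that lemma the process stops, at a near base $B'$ say.
Choose $x\in X\cap B'\cap C_{B'}(e)$ with $D_{B'}(x)$ large, and consider the near base $B''=B'-x+e$.
For every $y\in(Y\cap D_{B'}(x))-e$ the set $B'-x+y$ is a base, and
\[
C_{B''}(y)=C_{B'-x+y}(e),
\]
since both sides are the unique circuit in $B'-x+y+e$.
As the process has stopped, this circuit is not large.
These elements $y$ form a member of $\U$, contradicting (iii) for $B''$.
\end{proof}

\begin{thm}\label{nolink}
The set $X$ has finite order in every minor on $X\cup Y$.
In particular, every tame matroid with the linking property is strongly tame.
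\end{thm}
\begin{proof}
The first statement follows from Lemmas~\ref{normalise} and~\ref{finiterho}.
If $M$ has the linking property, then there is thus $U\in\F$ with $X\subseteq U\subseteq E\sm Y$.
The set $U\cup F_0\in\F$ includes $C$ and meets $D$ finitely.
\end{proof}

\section{Tree-like matroids}

\subsection{Closed ideals}

An \emph{ideal} is a non-empty subset of $\F$ that is closed under finite unions and under taking subsets of finite order.
It is \emph{closed} if it contains the union of every directed family of its members whose orders are bounded; compare the closed profiles of \cite{EH}.
The following lemma adapts the tangle matroid of \cite{GGRW}.

\begin{lem}\label{flats}
Let $\I$ be a closed ideal and $W=\bigcup\I$.
There is a finitary matroid on $W$ in which every finite set $A$ has rank
\[
r_\I(A)=\min\{\lambda(Z)\colon A\subseteq Z\in\I\}.
\]
The closure $\langle A\rangle$ of a finite set $A$ in this matroid is the largest set $Z$ attaining the minimum.
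\end{lem}
\begin{proof}
All finite subsets of $W$ belong to $\I$, so $r_\I(A)\leq\lambda(A)\leq|A|$.
Also $r_\I$ is monotone, and it is submodular because $\lambda$ is.
So it defines a finitary matroid.
By submodularity the sets attaining the minimum for $A$ are closed under finite unions.
As $\I$ is closed, the union of all of them attains the minimum too.
An element $x\in W$ lies in this union if and only if $r_\I(A+x)=r_\I(A)$.
\end{proof}

The next corollary plays the role that envelopes \cite{KP} play for infinite graphs.

\begin{cor}\label{envelope}
Every $W\subseteq E$ has a partition into sets of finite order such that every subset of $W$ of finite order meets only finitely many classes.
\end{cor}
\begin{proof}
Apply Lemma~\ref{flats} to the closed ideal of all subsets of $W$ of finite order, and let $R$ be a base of the resulting matroid.
For every $x\in W$ there is a smallest finite $A\subseteq R$ with $x\in\langle A\rangle$.
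So the non-empty sets of the form $\langle A\rangle\sm\bigcup_{A'\subsetneq A}\langle A'\rangle$, with $A\subseteq R$ finite, partition $W$.
They belong to $\F$.
A subset of $W$ of order $k<\infty$ has rank at most $k$.
So it lies in $\langle A\rangle$ for some finite $A\subseteq R$ and meets at most $2^{|A|}$ classes.
\end{proof}

\subsection{Constructing the tree}

Fix a base $B$ and let $\Gamma=\Gamma_B$.
For $Z\subseteq E$ let $\partial Z$ be the set of elements of $Z$ that have a neighbour in $\Gamma$ outside $Z$.

\begin{lem}\label{boundary}
If $Z\in\F$, then $\partial Z\cap B$ is covered by finitely many circuits and $\partial Z\sm B$ is covered by finitely many cocircuits.
\end{lem}
\begin{proof}
Let $I=E\sm(Z\cup B)$.
As $\rho_B(Z\cap B,I)\leq\lambda(Z)$, there is a finite $I_0\subseteq I$ such that $(B\sm Z)\cup I_0$ spans $I$.
If $x\in Z\cap B$ lies in no $C_B(e)$ with $e\in I_0$, then $B-x$ spans $I_0$ and hence $I$, so $x\notin\partial Z$.
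The second statement is dual to the first.
\end{proof}

\begin{lem}\label{matching}
Let $M$ be strongly tame, let $K$ be covered by finitely many circuits and let $L$ be covered by finitely many cocircuits.
Then $\Gamma$ does not have infinitely many disjoint and pairwise non-adjacent connected subgraphs that each meet both $K$ and $L$.
\end{lem}
\begin{proof}
Assume it does, and let $A\in\F$ include $K$ and meet $L$ finitely.
All but finitely many of the subgraphs contain an edge between $A$ and $E\sm A$.
This gives an infinite induced matching $x_1y_1,x_2y_2,\dots$ with $x_n\in B$, and we may assume that all $x_n$ lie on the same side of $(A,E\sm A)$.
After contracting $B\sm\{x_1,x_2,\dots\}$, every $y_n$ is parallel to $x_n$.
So the set of all $y_n$ has infinite rank there, and $\lambda(A)=\infty$, a contradiction.
\end{proof}

The following is a matroid counterpart of Carmesin's theorem that graphs have tree decompositions displaying their topological ends \cite{Car}.

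\begin{thm}\label{tree}
Every strongly tame matroid is tree-like.
\end{thm}
\begin{proof}
We construct a rooted tree with a set $Z_t$ at every node $t$, such that $Z_t$ is the disjoint union of the part $E_t$ and the sets at the children of $t$.
Some nodes are called \emph{main} and have a \emph{level}.
The set at a main node is connected in $\Gamma$, and all other nodes have empty parts.

The root has the set $E$.
Its children are the main nodes of level $0$, and their sets are the components of $\Gamma$.
Given a main node $t$ of level $n$, proceed as follows.
\begin{itemize}
\item If $n=0$, let $E_t$ consist of one element of $Z_t$, the \emph{origin} of that component.
If $n$ is odd, let $E_t=\partial Z_t\cap B$.
Otherwise let $E_t=\partial Z_t\sm B$.
\item Partition $Z_t\sm E_t$ as in Corollary~\ref{envelope}, and give $t$ one child for every class~$W$.
\item Give the node of $W$ two children.
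Their sets are the union $W_1$ of those components of $\Gamma[W]$ that meet $\partial W\cap B$, and $W_2=W\sm W_1$.
\item Give the node of $W_i$ one child for every component of $\Gamma[W_i]$.
These children are main nodes of level $n+1$.
\end{itemize}
Components of $\Gamma$ have order $0$, and by subadditivity any union of components of $\Gamma[W]$ has order at most $\lambda(W)$.
So all $Z_t$ have finite order.

An element $x$ at distance $d$ from the origin of its component lies in a part of level at most $2d$.
Indeed, for $d>0$ some neighbour of $x$ lies in a part of level at most $2d-2$, by induction.
So $x\in\partial Z_t$ for every main node $t$ of larger level with $x\in Z_t$, and $x$ is put into a part at level $2d-1$ or $2d$ at the latest.
Hence we have constructed a tree decomposition of finite adhesion.

Now consider its nodes.
The root is finitary, because no circuit meets both a set of order $0$ and its complement.
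Let $t$ be a main node whose level is $0$ or odd, and let $D$ be a cocircuit.
There is $A\in\F$ with $E_t\subseteq A$ and $A\cap D$ finite: at level $0$ take $A=E_t$, and otherwise use Lemma~\ref{boundary}.
Then $Z_t\sm A$ is a subset of $Z_t\sm E_t$ of finite order, so it meets only finitely many classes $W$.
It contains all but finitely many elements of $D\cap Z_t$, so $D$ does not accumulate at $t$.
Thus $t$ is cofinitary.
Dually, the other main nodes are finitary.

Nothing accumulates at the node of a class $W$, as it has finite degree and an empty part.
By Lemmas~\ref{boundary} and~\ref{matching} every cocircuit meets only finitely many components of $\Gamma[W_1]$, so the node of $W_1$ is cofinitary.
As $W$ is a proper subset of a component of $\Gamma$, every component of $\Gamma[W]$ meets $\partial W$.
So all components of $\Gamma[W_2]$ meet $\partial W\sm B$, and the node of $W_2$ is finitary by the same two lemmas.

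Finally assume that a circuit $C$ and a cocircuit $D$ accumulate at the same end.
For every $n$, the set at the main node of level $n$ on the rooted ray of that end contains a path of $\Gamma$ from $C$ to $D$.
This path has distance at least $n/2$ from the origin.
So infinitely many of these paths are disjoint and pairwise non-adjacent, contradicting Lemma~\ref{matching}.
\end{proof}

\subsection{Properties of tree-like matroids}

\begin{lem}\label{separate}
If $K,L\subseteq E$ have no common accumulation point in a tree decomposition of finite adhesion, then there is $A\in\F$ such that $A\cap L=\emptyset$ and $K\sm A$ is finite.
In particular, tree-like matroids are strongly tame.
\end{lem}
\begin{proof}
Choose for every point a neighbourhood that avoids $K$ or avoids $L$, and apply Lemma~\ref{compact}.
Of the finitely many neighbourhoods obtained, let $A$ be the union of those that avoid $L$.
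For the last statement consider $A\cup K$.
\end{proof}

\begin{thm}\label{treelink}
Every tree-like matroid has the linking property.
\end{thm}
\begin{proof}
Fix a base $B$ and a tree decomposition as in Definition~\ref{def:treelike}.
By Corollary~\ref{finitelink} it suffices to consider disjoint sets $X$ and $Y$ for which $E$ is heavy.
By Lemmas~\ref{heavy} and~\ref{compact} there is a point $p$ all of whose neighbourhoods are heavy.
So every neighbourhood of $p$ includes finite sets $F$ with $\kappa_B(F)$ arbitrarily large.

Choose disjoint finite sets $F_1,F_2,\dots$ with $\kappa_B(F_n)\geq n$ as follows.
If $p$ is a node, let $F_n$ avoid all branches at $p$ that meet an earlier $F_m$.
If $p$ is an end, fix a ray of $p$ and choose $F_n$ inside the branch towards $p$ at its $n$th node.
In both cases every neighbourhood of $p$ includes all but finitely many $F_n$.
So every infinite subset of the heavy set $S=\bigcup_nF_n$ accumulates at $p$.
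Hence $S$ meets all circuits finitely or meets all cocircuits finitely, and $M_B[S]$ is finitary or cofinitary.
By Theorem~\ref{BW} the sets $X\cap S$ and $Y\cap S$ can be linked in $M_B[S]$, so $X$ and $Y$ can be linked in $M$.
\end{proof}

The next theorem shows how little infinitary information a tree-like matroid carries.
For decompositions along $2$-separations compare \cite{BCubi,BCP}.

\begin{thm}\label{reconstruct}
Let $M$ and $M'$ be matroids on $E$ with a common base $B$, and assume that they have the same bases among the sets that differ from $B$ in finitely many elements.
Let $\Psi$ be a set of points of a tree decomposition of $M$ of finite adhesion.
If in both matroids circuits accumulate only in $\Psi$ and cocircuits only outside $\Psi$, then $M=M'$.
\end{thm}
\begin{proof}
The two matroids have the same function $\rho_B$, and so the same algebra $\F$.
For $A\in\F$ let $m(A)=\rho_B(B\sm A,A\sm B)$, which is finite.
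Let $e\notin A$.
After contracting $B\cap A$, the set $A\sm B$ has rank $m(A)$, and $(A\sm B)+e$ has rank $m(A+e)+|B\cap\{e\}|$.
So $A$ spans $e$ in $M$ if and only if it does so in $M'$.

Assume that some set spans an element $e$ in $M$ but not in $M'$.
Then there are a circuit $C$ of $M$ and a cocircuit $D$ of $M'$ with $C\cap D=\{e\}$.
By Lemma~\ref{separate}, after adding finitely many elements, there is $A\in\F$ that includes $C-e$ and avoids $D$.
This set spans $e$ in $M$ but not in $M'$, a contradiction.
By symmetry, $M$ and $M'$ have the same closure operator.
\end{proof}

\section{Unsplittable minors}

In the first two parts of this section let $M$ be tame but not strongly tame, as witnessed by a circuit $C$ and a cocircuit $D$.
Define $F_0$, $X$ and $Y$ as in Section~\ref{sec:nolink}, and fix a base $B$ with $X\subseteq B\subseteq E\sm Y$.
Then $\kappa(X,Y)=\infty$.
We will first find a tangle at which $C$ and $D$ cannot be separated, and then concentrate it in a minor.

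\subsection{Finding a closed tangle}

By Lemma~\ref{heavy} the light members of $\F$ form an ideal, which contains all finite sets but not $E$.
Extend it to a maximal proper ideal $\I$.
Then $\I$ contains exactly one side of every separation of finite order, so it is a tangle of infinite order.
All members of $\F\sm\I$ are heavy.

\begin{lem}\label{closed}
The ideal $\I$ is closed.
\end{lem}
\begin{proof}
Assume that $\mathcal Z\subseteq\I$ is a directed family of sets of order at most $k$ whose union $Z$ is not in $\I$.
Then $Z\sm Z'$ is heavy for all $Z'\in\mathcal Z$.
So we can choose $Z_1\subseteq Z_2\subseteq\dots$ in $\mathcal Z$ and finite sets $F_n\subseteq W_n=Z_{n+1}\sm Z_n$ with $\kappa_B(F_n)\geq n$.
The sets $W_n$ are disjoint and have order at most $2k$.

Let $G_n=F_n\cap(X\cup Y)$.
By Theorem~\ref{BW} there is a minor $N_n=M/P_n\sm Q_n$ on $G_n$ in which $X\cap G_n$ has order at least $n$.
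Let $N$ be the minor on $\bigcup_nG_n$ obtained by contracting $\bigcup_n(P_n\cap W_n)$ and deleting the remaining elements.
Both $N_n$ and $N|G_n$ are minors of $M_n=M/(P_n\cap W_n)\sm(Q_n\cap W_n)$.
In $M_n$ the finite set $G_n$ has order at most $2k$, so contracting elements outside $G_n$ lowers the rank of any subset of $G_n$ by at most $2k$.
Hence the rank functions of $N_n$ and $N|G_n$ differ by at most $2k$, and $X\cap G_n$ has order at least $n-6k$ in $N|G_n$.
So the trace of $X$ has infinite order in $N$, contradicting Theorem~\ref{nolink}.
\end{proof}

Thus Lemma~\ref{flats} applies to $\I$, with $W=E$.
We call the sets $\langle A\rangle$ with $A$ finite \emph{flats}.
Every flat belongs to $\I$, and every member of $\I$ that properly includes a flat has larger order than that flat.
The complement of a flat is heavy, so it meets both $X$ and $Y$.
It also includes finite sets with $r_\I$ arbitrarily large, as otherwise $E$ would be a flat.

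\subsection{Constructing the minor}

\begin{lem}\label{atom}
Let $Z$ be a flat of order $k$, and let $F$ be a finite set with $\lambda_B(F\cap Z,F\sm Z)=k$.
Then there is a finite $H\supseteq F$ with $H\cap Z=F\cap Z$ such that $H\sm Z$ has no partition into two non-empty sets of order at most $k$ in $M_B[H]$.
\end{lem}
\begin{proof}
Let $Z'=F\cap Z$ and $R=F\sm Z$.
By enlarging $F$ outside $Z$ we may assume that $r_\I(R)>k$.
Every $W$ with $R\subseteq W\subseteq E\sm Z$ satisfies $\lambda_B(Z',W)=k$.
For such $W$, call $A\subseteq W$ \emph{loose in $W$} if $\lambda_B(Z'\cup A,W\sm A)\leq k$.
By Lemma~\ref{basic}(b), this holds if and only if $A\cap W'$ is loose in $W'$ for all finite $W'$ between $R$ and $W$.
We need a finite $W$ with no partition into two non-empty loose sets, as then $H=Z'\cup W$ is as required.

Let $A$ be non-empty and loose in $E\sm Z$.
By Lemma~\ref{basic}(d) the set $Z\cup A$ has order at most $k$.
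As $Z$ is a flat, $Z\cup A\notin\I$, and so $E\sm(Z\cup A)$ is a member of $\I$ of order at most $k$.
This has two consequences.
First, $A$ meets $R$, because $r_\I(R)>k$.
Second, $E\sm Z$ has no partition into two non-empty loose sets, because these and $Z$ would be three members of $\I$ covering $E$.

By the second consequence and compactness there is a finite $W_0\supseteq R$ such that in every partition of $W_0$ into two loose sets, one of the sets avoids $R$.
By the first consequence and compactness, for every $x\in W_0$ there is a finite $W_x\supseteq R+x$ in which no loose set contains $x$ and avoids $R$.
Choose $W_x$ minimal.

We claim that every non-empty loose set $A$ in $W_x$ meets $R$.
Otherwise $x\notin A$, and by minimality $W'=W_x\sm A$ has a loose set $A'$ that contains $x$ and avoids $R$.
As $\lambda_B(Z'\cup A,W')=k=\lambda_B(Z',W')$, Lemma~\ref{basic}(d) shows that $A\cup A'$ is loose in $W_x$.
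This contradicts the choice of $W_x$.

Let $W=\bigcup_{x\in W_0}W_x$.
In a partition of $W$ into two loose sets, one of the sets avoids $R$.
By the claim it avoids every $W_x$, so it is empty.
\end{proof}

\begin{lem}\label{minor}
The matroid $M$ has a countable unsplittable minor that is neither finitary nor cofinitary.
\end{lem}
\begin{proof}
We construct flats $Z_0\subseteq Z_1\subseteq\dots$, of orders $k_n$, and finite sets $H_0\subseteq H_1\subseteq\dots$ with $\lambda_B(H_n\cap Z_n,H_n\sm Z_n)=k_n$.
Start with $Z_0=\langle\emptyset\rangle$, which has order $0$, and $H_0=F_0$.
Given $Z_n$ and $H_n$, let $Z_{n+1}$ be a flat including both.
By Lemma~\ref{basic}(d),
\[
\lambda_B\big((H_n\cap Z_n)\cup(Z_{n+1}\sm Z_n),\,E\sm Z_{n+1}\big)=k_{n+1}.
\]
So there is a finite $F\supseteq H_n$ with $F\cap Z_n=H_n\cap Z_n$ and $\lambda_B(F\cap Z_{n+1},F\sm Z_{n+1})=k_{n+1}$.
We may assume that $F\sm Z_{n+1}$ meets both $X$ and $Y$.
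Obtain $H_{n+1}$ by applying Lemma~\ref{atom} to $Z_n$ and $F$.

Let $S=\bigcup_nH_n$ and $N=M_B[S]$.
The sets $S_n=S\cap Z_n=H_n\cap Z_n$ are finite and increase to $S$, and $S_n$ has order at most $k_n$ in $N$.
Both $X\cap S$ and $Y\cap S$ are infinite, as neither lies in any $S_n$.
Since $C\sm B$ and $D\cap B$ are subsets of the finite set $F_0\subseteq S$, it follows from \eqref{cover} that $N$ has an infinite fundamental circuit and an infinite fundamental cocircuit.

Let $(A,A')$ be a partition of $S$ of finite order in $N$, and write $\lambda_N$ for orders in $N$.
By Lemma~\ref{basic}(b) there is $m$ such that $\lambda_N(A\cap S_n)\geq\lambda_N(A)$ and $\lambda_N(A'\cap S_n)\geq\lambda_N(A')$ for all $n\geq m$.
For these $n$, submodularity shows that $A\cup S_n$ and $A'\cup S_n$ have order at most $k_n$ in $N$.
So do their complements $A'\sm Z_n$ and $A\sm Z_n$.
By the choice of $H_{n+1}$, the set $H_{n+1}\sm Z_n$ is therefore included in $A$ or in $A'$.
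Two consecutive sets of this form both include the non-empty set $H_{n+1}\sm Z_{n+1}$, so they lie on the same side.
As $H_{n+1}\sm Z_n$ includes $S_{n+1}\sm S_n$, all of $S\sm S_m$ lies on one side.
Hence $A$ or $A'$ is finite.
\end{proof}

\subsection{The structure theorem}

We can now combine the results obtained so far.

\begin{thm}\label{main}
The following are equivalent for every tame matroid $M$.
\begin{enumerate}
\item $M$ is tree-like.
\item $M$ has the linking property.
\item $M$ is strongly tame.
\item Every unsplittable minor of $M$ is finitary or cofinitary.
\end{enumerate}
Moreover, every tree-like matroid is tame.
\end{thm}
\begin{proof}
Theorems~\ref{treelink}, \ref{nolink} and~\ref{tree} give $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$, and Lemma~\ref{minor} gives $(4)\Rightarrow(3)$.
If $M$ is strongly tame, then so are its minors.
In a strongly tame matroid with an infinite circuit and an infinite cocircuit, some infinite set of finite order has infinite complement.
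This gives $(3)\Rightarrow(4)$.
The last statement follows from Lemma~\ref{separate}.
\end{proof}

\section{Example of an infinitely connected graph-like space}

It remains to show that the conditions of Theorem~\ref{main} can fail.
For the definition of graph-like spaces see \cite{BCC}.
A graph-like space with countably many edges \emph{induces} a matroid if the circuits of that matroid are the edge sets of topological circles and its cocircuits are the minimal non-empty topological cuts.
Our space is modelled on the semicircle continuum \cite[10.59]{Nadler}, a classical example of a continuum that is hereditarily locally connected but not regular.

\subsection{The space}

We choose a countable set $E$ of open intervals with endpoints in $(0,1)$, each declared \emph{upper} or \emph{lower}, such that
\begin{enumerate}
\item[(E1)] no two intervals share an endpoint, and any two of the same kind are nested or disjoint;
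\item[(E2)] for every $\varepsilon>0$ only finitely many intervals are longer than $\varepsilon$; and
\item[(E3)] every point of $(0,1)$ lies in infinitely many intervals.
\end{enumerate}
To do so, we cover $[1/n,1-1/n]$ by finitely many new intervals of length less than $1/n$, for $n=3,4,\dots$ in turn.
Take points $p_0<\dots<p_m$ in $(0,1)$ with $p_0<1/n$, with $p_m>1-1/n$ and with gaps less than $1/n$, such that all earlier upper endpoints and no earlier lower endpoints are among them.
Put disjoint short lower intervals, containing no earlier lower endpoint, around the $p_i$.
Then cover what is left of each $(p_{i-1},p_i)$ by an upper interval inside it.
All new endpoints can be chosen distinct from each other and from the earlier ones.

Regard $[0,1]$ as part of the horizontal axis of the plane.
Join the endpoints of every $e\in E$ by a semicircle, above or below the axis according to its kind.
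These semicircles are disjoint by (E1), and their union $K$ with $[0,1]$ is compact by (E2).
Let $\Phi$ be a countable dense subset of $[0,1]$ that contains $0$ and $1$ but no endpoint of any $e\in E$.
Define
\[
G=K\sm\Phi,
\]
with vertex set $V=[0,1]\sm\Phi$ and with the semicircles as edges.
By (E2) the interior of every edge is open in $K$, and any two vertices are separated by the vertical line through a point of $\Phi$.
So $G$ is a graph-like space.
Its topological cuts are the sets $\delta(U)$ of edges with exactly one endpoint in $U$, where $U$ is closed and open in $V$.
As $V$ includes no arc, every circle in $G$ and every arc between two vertices is the closure of the union of its edges.

\subsection{Finding arcs}

We use three classical facts about continua, see \cite{Nadler,Whyburn}.
A plane continuum meeting both boundary lines of a vertical strip has a subcontinuum inside the strip that meets both.
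In a rectangle, a continuum joining the left and right sides meets every continuum joining the top and bottom.
Finally, if a metric continuum has no infinite family of disjoint subcontinua with diameters bounded away from $0$, then it is locally connected and hence arcwise connected.

\begin{lem}\label{suslin}
For $\varepsilon>0$ there are no infinitely many disjoint continua of diameter at least $\varepsilon$ in $K$.
So every continuum in $K$ is arcwise connected.
\end{lem}
\begin{proof}
Assume that $\gamma_1,\gamma_2,\dots$ are such continua.
Every semicircle meets only finitely many of them, since those that meet it but avoid its endpoints lie inside it.
So by (E2) the largest and smallest heights $h_n^+$ and $h_n^-$ of points of $\gamma_n$ tend to $0$.
Passing to a subsequence and to subcontinua, we may assume that all $\gamma_n$ lie in one rectangle $[a,b]\times[-1,1]$ with $a<b$ and join its left and right sides.
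Only finitely many of them lie inside a single semicircle, so we may also assume that all meet the axis.
Then $h_n^-\leq0\leq h_n^+$, and so there are $m>n$ with $h_n^-\leq h_m^-$ and $h_m^+\leq h_n^+$.
Add to $\gamma_n$ vertical segments from a highest point to the top of the rectangle and from a lowest point to the bottom.
The resulting continuum avoids $\gamma_m$, a contradiction.
\end{proof}

The next lemma is close to classical results on subsets of hereditarily locally connected continua \cite{Whyburn}; we give a direct proof.
Call the compact subsets of $\Phi$ \emph{obstacles}.

\begin{lem}\label{avoid}
Let $L\subseteq K$ be compact and let $s,t\in L\sm\Phi$ be distinct.
If there is an $s$--$t$ arc in $L\sm F$ for every obstacle $F$, then there is an $s$--$t$ arc in $L\sm\Phi$.
\end{lem}
\begin{proof}
It suffices to show, for any $z\in\Phi$, that the hypothesis still holds after removing some open disc around $z$ from $L$.
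Indeed, doing so for all $z\in\Phi$ in turn gives a decreasing sequence of compact sets.
The components of $s$ in these sets contain $t$, and their intersection is a continuum in $L\sm\Phi$.
It is arcwise connected by Lemma~\ref{suslin}.

Choose radii $\infty=r_0>r_1>r_2>\dots$ tending to $0$ such that $s$ and $t$ have distance more than $r_1$ from $z$.
Let
\[
R_j=\{p\in L\colon r_{j+1}\leq|p-z|\leq r_j\}\qquad\text{and}\qquad L_j=R_j\cup R_{j+1}.
\]
For $j\geq1$, a \emph{$j$-bridge} of an obstacle $F$ is an arc component of $R_j\sm F$ that has points at both distances $r_j$ and $r_{j+1}$ from $z$.
By Lemma~\ref{suslin} there are only finitely many.
The \emph{$0$-bridges} are $\{s\}$ and $\{t\}$.

For every $j\geq1$ there is an obstacle each of whose $j$-bridges includes exactly one $j$-bridge of any larger obstacle.
Otherwise there is an increasing sequence of obstacles such that at each step some $j$-bridge includes no $j$-bridge or at least two $j$-bridges of the next obstacle.
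The second alternative occurs infinitely often, as the number of bridges cannot decrease forever.
The bridges form a forest with finite levels, which by K\"onig's lemma has a ray with infinitely many branching nodes.
The bridges branching off this ray are disjoint, contradicting Lemma~\ref{suslin}.

This property is inherited by larger obstacles.
So for every $j\geq0$ there is an obstacle $F_j$ that has it for both $j$ and $j+1$.
The arc components of $L_j\sm F_j$ partition the finite set of $j$-bridges and $(j+1)$-bridges, and enlarging $F_j$ can only refine this partition.
So we may assume that no enlargement changes it.
As only $F_j\cap L_j$ matters, we may also assume that $F_j\subseteq L_j$.
Then $F=\{z\}\cup\bigcup_jF_j$ is an obstacle.

Let $\gamma$ be an $s$--$t$ arc in $L\sm F$.
It has positive distance from $z$, so it passes only finitely often from one of the circles $|p-z|=r_j$ to another.
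Each passage contains a subarc that crosses some $R_j$ with $j\geq1$, and this subarc lies in a $j$-bridge.
This gives a finite sequence of bridges of $F$ from $\{s\}$ to $\{t\}$ in which any two consecutive terms are, for some $j$, among the $j$-bridges and $(j+1)$-bridges in one arc component of $L_j\sm F$.
Let $n$ be the largest $j$ that occurs.
By the choice of the $F_j$, for every obstacle $F'$ the corresponding bridges of $F\cup F'$ form such a sequence too.
So there is an $s$--$t$ arc in $(L_0\cup\dots\cup L_n)\sm F'$, and we can remove the open disc of radius $r_{n+2}$.
\end{proof}

\begin{cor}\label{arcorcut}
Let $P\subseteq E$ and let $s,t\in V$ be distinct.
Then $G$ has an $s$--$t$ arc with all edges in $P$, or a topological cut $\delta(U)$ avoiding $P$ with $s\in U$ and $t\notin U$.
\end{cor}
\begin{proof}
Let $L$ be the union of $[0,1]$ and the edges in $P$.
If there is no such arc, then by Lemma~\ref{avoid} there is an obstacle $F$ such that the arc component of $s$ in $L\sm F$ avoids $t$.
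Let $U$ be the set of vertices in this arc component.
It is the trace on $V$ of a union of components of $[0,1]\sm F$, so it is closed and open in $V$.
Clearly $\delta(U)$ avoids $P$.
\end{proof}

\begin{lem}\label{local}
Let $W\subseteq(0,1)$ be an open interval, and let $P$ consist of all but finitely many of the edges with both endpoints in $W$.
Then any two vertices $s<t$ in $W$ are joined by an arc in $G$ with all edges in $P$.
\end{lem}
\begin{proof}
Otherwise let $U$ be as in Corollary~\ref{arcorcut}.
The points of $[s,t]$ that lie in the closures of both $U$ and $V\sm U$ form a non-empty compact subset of $\Phi$.
Being countable, this set has an isolated point $z$.
So the vertices just to the left of $z$ lie on one side of the cut and those just to the right lie on the other.
By (E2) and (E3), infinitely many edges of $P$ belong to $\delta(U)$, a contradiction.
\end{proof}

\subsection{The induced matroid}

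\begin{lem}\label{induces}
The space $G$ induces a tame matroid $M(G)$.
\end{lem}
\begin{proof}
Let $O$ be a circle and $\delta(U)$ a topological cut.
If infinitely many edges of $O$ were in $\delta(U)$, then by (E2) they would accumulate at a point of $O$ on the axis.
This would be a vertex in the closures of both $U$ and $V\sm U$, which is impossible.
Remove from $O$ the midpoints of its finitely many edges in $\delta(U)$.
Colour every remaining point according to whether it is joined within an edge to, or is itself, a vertex of $U$.
By (E2) this colouring is locally constant, and it changes at every removed midpoint.
So $O$ has an even number of edges in $\delta(U)$.

For $e\notin P\subseteq E$, Corollary~\ref{arcorcut} applied to the endpoints of $e$ gives a circle through $e$ with all edges in $P+e$, or a topological cut through $e$ avoiding $P$.
Now Lemma~\ref{orth} in the appendix applies to the edge sets of circles and the topological cuts.
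The edge sets of circles are non-empty and pairwise incomparable, so all of them are circuits.
\end{proof}

\begin{thm}\label{example}
The plane graph-like space $G$ induces a countably infinite tame matroid that is infinitely connected.
\end{thm}
\begin{proof}
As the edges are disjoint, $M(G)$ has no finite circuit.
By Lemma~\ref{local} the complement of every finite set is spanning.
So every finite set $A$ has order $|A|$.

Now let both $A$ and $E\sm A$ be infinite.
By (E2) and (E3), the points of $[0,1]$ at which the edges of $A$ accumulate, and those at which the edges of $E\sm A$ accumulate, form two non-empty closed sets covering $[0,1]$.
Let $p$ lie in both.

We recursively choose points $z_n\in\Phi-p$ and circuits $C_n$.
Let $W_n$ be the trace on $(0,1)$ of an open interval around $p$ that avoids $z_1,\dots,z_{n-1}$.
The intervals in $E$ with both endpoints in $W_n$ cover $W_n$, and they include members of both $A$ and $E\sm A$.
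As $W_n$ is connected, two of them, $e_n\in A$ and $f_n\notin A$, intersect.
Pick $z_n\in\Phi-p$ in their intersection.
By Lemma~\ref{local}, the left endpoints of $e_n$ and $f_n$ are joined by an arc whose edges have their endpoints in $W_n\cap(0,z_n)$, and similarly the right endpoints within $W_n\cap(z_n,1)$.
The two arcs are disjoint because $z_n\notin G$.
Together with $e_n$ and $f_n$ they form a circle; let $C_n$ be its edge set.
The cut $\delta(V\cap[0,z_n])$ meets $C_n$ exactly in $\{e_n,f_n\}$, and it avoids $C_m$ for all $m>n$.

Fix $m$, and for $n\leq m+1$ let $N_n$ be the restriction of $M(G)$ to $C_n\cup\dots\cup C_m$, so $N_{m+1}$ is empty.
For $n\leq m$ the cut just considered shows that $\{e_n,f_n\}$ is a cocircuit of $N_n$.
Consider the partition of its ground set induced by $A$.
In $N_n^*$ take bases of the two sides that contain $e_n$ and $f_n$, respectively.
As these two elements are parallel in $N_n^*$, removing them gives bases of the two sides in $N_n^*/e_n$.
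Hence the order of the partition in $N_n$ is its order in $N_n\sm e_n$ plus one.
Since $N_{n+1}$ is a minor of $N_n\sm e_n$, the trace of $A$ has order at least $m$ in $N_1$.
As $m$ was arbitrary, $\lambda(A)=\infty$.
\end{proof}

\begin{cor}\label{linkingfalse}
The matroid $M(G)$ is not tree-like and does not have the linking property.
\end{cor}
\begin{proof}
It is unsplittable and all its circuits and cocircuits are infinite.
Apply Theorem~\ref{main}.
\end{proof}

By Theorem~\ref{nolink}, in fact every circuit and every cocircuit of $M(G)$ give, after removing finitely many elements, two sets that cannot be linked.

\begin{rem}
The space $G$ has no interesting vertex separations of finite order either.
Given a finite set $S$ of vertices, delete the finitely many edges with an endpoint in $S$ and add $S$ to $\Phi$.
This preserves (E1)--(E3), so by Lemma~\ref{local} any two other vertices are joined by an arc avoiding $S$.
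In particular $G$ has no $k$-flower in the sense of \cite{EH}, for any $k$.
\end{rem}

We do not know whether the minor in Lemma~\ref{minor} can always be chosen to be infinitely connected rather than just unsplittable.

\section{Appendix}

The following criterion, used in Lemma~\ref{induces}, is the tame case of the orthogonality axioms of Bowler and Carmesin \cite{BCdet}.
We include a proof of the form that we need.

\begin{lem}\label{orth}
Let $\mathcal C$ and $\mathcal D$ be families of subsets of a countable set $E$ such that
\begin{itemize}
\item $|C\cap D|$ is finite and not $1$ for all $C\in\mathcal C$ and $D\in\mathcal D$; and
\item whenever $e\notin P\subseteq E$, there is $C\in\mathcal C$ with $e\in C\subseteq P+e$ or $D\in\mathcal D$ with $e\in D\subseteq E\sm P$.
\end{itemize}
Then the minimal non-empty members of $\mathcal C$ and $\mathcal D$ are the circuits and the cocircuits of a matroid.
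\end{lem}
\begin{proof}
Let $\cl(P)$ consist of $P$ and all $e$ for which the first alternative holds.
The two alternatives exclude each other, so $E\sm\cl(P)$ is the union of the members of $\mathcal D$ that avoid $P$.
Hence $\cl$ is a closure operator.
If $y\in\cl(P+x)\sm\cl(P)$ and $y\neq x$, then the witnessing member of $\mathcal C$ contains $x$, so $x\in\cl(P+y)$.
Call $I$ independent if no $x\in I$ lies in $\cl(I-x)$.
By the closure axioms of \cite{axioms}, it remains to extend any independent $I\subseteq Y$ to a maximal independent subset of $Y$.

Go through the elements $e$ of $Y$ in a sequence.
We maintain sets $I\subseteq I'\subseteq Y'\subseteq Y$ with $I'$ independent and $Y\subseteq\cl(Y')$, where $I'$ only grows and $Y'$ only shrinks.

First we add to $I'$ a minimal set $A\subseteq Y'$ with $e\in\cl(I'\cup A)$.
If $e\in Y'$, then such a set exists inside $\{e\}$.
Otherwise take $C\in\mathcal C$ with $e\in C\subseteq Y'+e$ and apply Zorn's lemma to the subsets of $C-e$.
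This is possible since a member of $\mathcal D$ that avoids the intersection of a chain of subsets of $C$ avoids a member of the chain.
By minimality no $a\in A$ lies in $\cl((I'\cup A)-a)$.
So every member of $\mathcal C$ inside $I'\cup A$ lies inside $I'$, and $I'\cup A$ is independent.

If now $e\in I'$, take $D\in\mathcal D$ with $D\cap I'=\{e\}$.
In the same way there is a minimal $A'\subseteq(D\cap Y')-e$ with $e\notin\cl((Y'\sm A')-e)$, and we remove $A'$ from $Y'$.
By minimality and the exchange property $A'\subseteq\cl(Y'\sm A')$, so the new $Y'$ still spans $Y$.

The union of all the sets $I'$ spans $Y$ by the first step and is independent by the second, so it is as required.
In the resulting matroid, a set is dependent if and only if it includes a non-empty member of $\mathcal C$, and its complement fails to span if and only if it includes a non-empty member of $\mathcal D$.
\end{proof}

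\end{document}
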